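\documentclass[a4paper,twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Engel lattice-ordered groups are residually ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lattice-ordered groups satisfying the Engel condition, with no bound on the length of the commutators. We show that such a group is weakly abelian, and is a subdirect product of totally ordered groups. This answers a question from the list of Bludov, Glass, Kopytov and Medvedev; the bounded case is a theorem of Medvedev. The result comes from a statement about a single element: in any lattice-ordered group, if $y$ is left Engel, then $[x,y]$ is infinitely small with respect to $x$, for every $x$. The method also answers, for lattice-ordered groups, a question of Rhemtulla on local indicability.
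\end{abstract}

\section{Introduction}

A \textit{lattice-ordered group}, or \textit{$\ell$-group}, is a group with a lattice order which is preserved by left and right multiplications. The simplest examples are the subdirect products of totally ordered groups, which are called \textit{residually ordered}, or representable. A general $\ell$-group can be very far from these. The increasing bijections of any totally ordered set form an $\ell$-group for the pointwise order, and by Holland's theorem every $\ell$-group embeds in one of this kind~\cite{Holland}. One may ask which properties of the underlying group force an $\ell$-group to be residually ordered.

Local nilpotency is such a property, by a theorem of Kopytov~\cite{Kopytov}. Nilpotent $\ell$-groups are even \textit{weakly abelian}, meaning that $y^{-1}xy\leq x^2$ for every $x\geq 1$ and every $y$; see~\cite{Reilly}. Write
\[ [x,y]=x^{-1}y^{-1}xy,\qquad [x,{}_0\,y]=x,\qquad [x,{}_{n+1}\,y]=[[x,{}_n\,y],y]. \]
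An element $y$ is \textit{left Engel} if for every $x$ there is an $n$ such that $[x,{}_n\,y]=1$. A group is \textit{Engel} if all its elements are left Engel, and \textit{$n$-Engel} if the same $n$ serves for all pairs. Medvedev proved that $n$-Engel $\ell$-groups are residually ordered~\cite{Medvedev}, and Kim and Rhemtulla that they are nilpotent~\cite{KR1}. Whether every Engel $\ell$-group is residually ordered is Problem~1.12 in the list of Bludov, Glass, Kopytov and Medvedev~\cite{BGKM}.

Two features of the bounded case are lost in this problem. There is no longer an identity, so that one cannot use the structure of proper varieties of $\ell$-groups~\cite{Holland2}. Nor can one hope for local nilpotency: Golod's construction~\cite{Golod}, performed over $\mathbb Q$, gives finitely generated totally ordered Engel groups which are not nilpotent.

We answer the problem in the affirmative, and show that Engel $\ell$-groups are weakly abelian. In fact it is enough for the $\ell$-group to be generated by left Engel elements, because the proof deals with one such element $y$ at a time. We let the group act on a totally ordered set, and record in which direction a given element $x$ moves the successive points of an orbit of $y$. Such sequences of signs also appear in the work of Witte Morris~\cite{WM}, where amenability is used to make them recurrent. Here the Engel condition and the lattice operations together make them constant.

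Part of the argument needs only that the conjugates of $x$ by the powers of $y$ generate a finitely generated group. Rhemtulla asked whether a right-orderable group admits a Conrad right order as soon as these subgroups have a bounded number of generators~\cite[Problem~2.7]{BGKM}. In the last section we prove this for $\ell$-groups, even without the bound. We do not settle his question for general right-orderable groups.

\section{Actions on chains}\label{s: chains}

Let $G$ be an $\ell$-group, and write $|g|=g\vee g^{-1}$, so that $|g|\geq 1$. A \textit{convex $\ell$-subgroup} is a subgroup which is a sublattice, and which contains every element lying between two of its elements. It contains $g$ if and only if it contains $|g|$. If $P$ is such a subgroup, the set $G/P$ of left cosets is a lattice for the order
\[ gP\leq hP \quad\Longleftrightarrow\quad g\leq hp\ \text{ for some } p\in P, \]
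and the projection $G\rightarrow G/P$ is a morphism of lattices. The subgroup $P$ is \textit{prime} if $G/P$ is a chain, that is, a totally ordered set. In this case $G$ acts on $G/P$ by increasing bijections, and for every $\beta\in G/P$ we have
\begin{equation}\label{eq: pointwise}
(g\vee h)\beta=\max(g\beta,h\beta),\qquad (g\wedge h)\beta=\min(g\beta,h\beta).
\end{equation}
We will always denote by $\alpha$ the base point $P$ of $G/P$. Its stabilizer is $P$.

A \textit{value} of an element $g\neq 1$ is a convex $\ell$-subgroup which is maximal among those not containing $g$. By Zorn's lemma, every convex $\ell$-subgroup not containing $g$ lies in a value of $g$. Values are prime. We refer to~\cite{Darnel} for these classical facts, of which we note three consequences.

First, every convex $\ell$-subgroup, in particular $\{1\}$, is an intersection of prime subgroups. Second, an inequality $g\leq h$ holds in $G$ as soon as $gP\leq hP$ for every prime $P$, since $(h^{-1}g)\vee 1$ then lies in all the prime subgroups. Third, if $P$ is a value of $g$, there is a smallest convex $\ell$-subgroup $P^*$ containing $P$ strictly, namely the one generated by $P$ and $g$. It is called the \textit{cover} of $P$.

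We say that an element $y\in G$ is \textit{restrained} if, for every $x\in G$, the conjugates
\[ x_i=y^{-i}xy^i,\qquad i\in\mathbb Z, \]
generate a finitely generated group. Following~\cite{KR2}, a group is restrained if all its elements are. The next fact is well known, and we include its proof for completeness.

\begin{proposition}\label{p: engel restrained}
A left Engel element is restrained.
\end{proposition}

\begin{proof}
For $n\geq 1$, the commutator $c_n=[x,{}_n\,y]$ is a word in $x_0,\ldots,x_n$ in which each of $x_0$ and $x_n$ occurs exactly once, with exponent $\pm1$. This follows by induction from $c_1=x_0^{-1}x_1$ and $c_{n+1}=c_n^{-1}\cdot y^{-1}c_ny$. Hence, if $c_n=1$, we have
\[ \langle x_0,\ldots,x_{n-1}\rangle=\langle x_1,\ldots,x_n\rangle . \]
This subgroup is then normalized by $y$, so it contains all the $x_i$.
\end{proof}

By a \textit{half-line} we mean a subset of $\mathbb Z$ of the form $\{i\leq i_0\}$ or $\{i\geq i_0\}$. Both of our theorems rest on the following propagation of inequalities.

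\begin{proposition}\label{p: propagation}
Let $P$ be a prime subgroup of an $\ell$-group $G$, let $y\in G$ be restrained, and let $g,h\in G$. If the inequality
\[ g\,y^i\alpha\leq h\,y^i\alpha \]
holds in $G/P$ for every $i$ in some half-line, then it holds for every $i\in\mathbb Z$.
\end{proposition}

\begin{proof}
Put $x=(h^{-1}g)\vee 1$. By (\ref{eq: pointwise}), the inequality holds for the index $i$ if and only if $x$ fixes $y^i\alpha$, that is, if and only if $x_i\in P$. The group $H=\langle x_i: i\in\mathbb Z\rangle$ is generated by the $x_i$ with $|i|\leq r$, for some $r$. Since $y$ normalizes $H$, it is also generated by the $x_i$ with $|i-k|\leq r$, for any integer $k$. Choosing $k$ so that all these indices lie in the given half-line, we get $H\subset P$.
\end{proof}

The lattice operations cannot be dispensed with. For instance, the maps $x(i,j)=(i,j+i)$ and $y(i,j)=(i+1,j)$ preserve the lexicographic order of $\mathbb Z^2$ and generate a nilpotent group, but $x$ moves $y^i(0,0)$ downwards for $i<0$ and upwards for $i>0$.

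\section{Left Engel elements}\label{s: engel}

We now come to the main result. In its first part, no assumption is made on the ambient group.

\begin{theorem}\label{t: engel}
Let $y$ be a left Engel element of an $\ell$-group $G$. Then $y$ normalizes every convex $\ell$-subgroup of $G$, and
\begin{equation}\label{eq: small}
|[x,y]|^m\leq |x|\qquad\text{for every } x\in G \text{ and every } m\geq 1 .
\end{equation}
If $G$ is generated as an $\ell$-group by its left Engel elements, in particular if $G$ is an Engel group, then $G$ is residually ordered and weakly abelian.
\end{theorem}

We first show that $y$ normalizes each prime subgroup, and then that it acts trivially on $P^*/P$ for each value $P$. The inequality (\ref{eq: small}) will be a formal consequence of these two properties.

\begin{lemma}\label{l: normalizes}
A left Engel element $y$ normalizes every prime subgroup $P$.
\end{lemma}

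\begin{proof}
We claim that for every $x\in G$, the points
\[ s_i=x_i\alpha=y^{-i}xy^i\alpha,\qquad i\in\mathbb Z, \]
of $G/P$ are all greater than $\alpha$, all smaller than $\alpha$, or all equal to $\alpha$. We argue by induction on the least $n$ such that $[x,{}_n\,y]=1$. If $n=0$, then $x=1$ and the claim is clear.

Suppose $n\geq 1$. The claim holds for $z=[x,y]$, by the induction hypothesis. With $z_i=y^{-i}zy^i$ we have $x_{i+1}=x_iz_i$, so that
\[ s_{i+1}=x_i(z_i\alpha)\qquad\text{and}\qquad s_i=x_i\alpha . \]
The position of $z_i\alpha$ with respect to $\alpha$ does not depend on $i$, and $x_i$ is increasing. Hence the sequence $(s_i)$ is monotone.

Assume that the $s_i$ are neither all greater nor all smaller than $\alpha$. The two sets
\[ \{i: s_i\leq\alpha\}=\{i: xy^i\alpha\leq y^i\alpha\},\qquad \{i: s_i\geq\alpha\}=\{i: y^i\alpha\leq xy^i\alpha\} \]
are then non-empty, and by monotonicity each of them contains a half-line. The element $y$ is restrained by Proposition~\ref{p: engel restrained}. So Proposition~\ref{p: propagation}, applied to the pairs $(x,1)$ and $(1,x)$, shows that both sets are equal to $\mathbb Z$. Thus $s_i=\alpha$ for every $i$, and the claim is proved.

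In particular $s_0=\alpha$ if and only if $s_1=\alpha$. In other words, $x\in P$ if and only if $y^{-1}xy\in P$.
\end{proof}

Note that the induction bears on the Engel length of $x$ alone. The lengths of $x\vee 1$ and $x^{-1}\vee 1$, which enter through Proposition~\ref{p: propagation}, may be much larger. This does no harm, because a half-line contains arbitrarily long intervals. It is the reason why no uniform bound is needed.

\begin{lemma}\label{l: central}
Let $y$ be a left Engel element, and let $P$ be a value, with cover $P^*$. Then $[w,y]\in P$ for every $w\in P^*$.
\end{lemma}

\begin{proof}
Write $\theta(g)=y^{-1}gy$. Every convex $\ell$-subgroup being an intersection of prime ones, Lemma~\ref{l: normalizes} shows that $\theta$ preserves $P$ and $P^*$. In particular the map $g\alpha\mapsto\theta(g)\alpha$ is well defined and increasing on $G/P$.

Suppose that $[w,y]\notin P$ for some $w\in P^*$. The commutators $[w,{}_n\,y]$ all lie in $P^*$, and are trivial for large $n$. Replacing $w$ by one of them, we may assume that
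\[ d=[w,y]\notin P\qquad\text{and}\qquad [d,y]\in P . \]
The elements which normalize all the prime subgroups form a normal subgroup of $G$. It contains $y$, hence also $d$. So $d$ normalizes $P$, and for every integer $j$ the map $g\alpha\mapsto gd^j\alpha$ is well defined and increasing. Let $e$ be the one of $d$ and $d^{-1}$ which satisfies $e\alpha>\alpha$. The sequence $(e^j\alpha)_{j\in\mathbb Z}$ is strictly increasing. Consider the set
\[ B=\{g\in G:\ e^{-m}\alpha\leq g\alpha\leq e^m\alpha\ \text{ for some } m\geq 0\}. \]
If $g$ satisfies these inequalities, then multiplying on the right by $e^j$ gives
\[ e^{j-m}\alpha\leq ge^j\alpha\leq e^{j+m}\alpha\qquad\text{for every } j\in\mathbb Z . \]
It follows that $B$ is closed under products and, taking $j=\pm m$, under inverses. By (\ref{eq: pointwise}) it is a convex $\ell$-subgroup. Since it contains $P$ and $d$, it contains $P^*$.

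Now $\theta(d)=d[d,y]$ lies in $dP$. Thus $\theta$ fixes the class of $d$ in the group $N/P$, where $N$ is the normalizer of $P$. As $\theta(w)=wd$, we obtain for every $k\geq 1$ and every $j\in\mathbb Z$
\[ \theta^k(e^j)\alpha=e^j\alpha,\qquad \theta^k(w)\alpha=w\,d\,\theta(d)\cdots\theta^{k-1}(d)\alpha=wd^k\alpha . \]
Choose $m$ such that $e^{-m}\alpha\leq w\alpha\leq e^m\alpha$. Applying $\theta^k$, and then $w^{-1}$, we find
\[ w^{-1}e^{-m}\alpha\leq d^k\alpha\leq w^{-1}e^m\alpha\qquad\text{for every } k\geq 1 . \]
Both elements $w^{-1}e^{\pm m}$ belong to $B$. So there is an $M$, independent of $k$, such that $e^{-M}\alpha\leq d^k\alpha\leq e^M\alpha$. This is absurd for $k>M$, because $d=e^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: engel}]
We have already seen that $y$ normalizes every convex $\ell$-subgroup. Let $x\in G$, let $m\geq 1$, and put $c=|[x,y]|^m$. To get (\ref{eq: small}), it is enough to check that $cQ\leq |x|Q$ for every prime subgroup $Q$.

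If $x\in Q$, then $c\in Q$ by Lemma~\ref{l: normalizes}, and the two cosets are equal. Otherwise $Q$ is contained in a value $P$ of $x$, and $c\in P$ by Lemma~\ref{l: central}. The element $h=|x|\wedge c$ lies between $1$ and $c$, so $h\in P$. If we had $cQ\geq |x|Q$, we would get $|x|Q=hQ\subset P$, whereas $x\notin P$. Hence $cQ<|x|Q$. This proves (\ref{eq: small}) for any element $y$ which satisfies the conclusions of Lemmas~\ref{l: normalizes} and~\ref{l: central}.

Assume now that $G$ is generated as an $\ell$-group by its left Engel elements. Let $P$ be prime. The normalizer of $P$ is a sublattice of $G$, since $g\vee h$ and $g\wedge h$ belong to $gP\cup hP$. It contains the left Engel elements, so it is equal to $G$. Therefore every $G/P$ is a totally ordered group. As the prime subgroups have trivial intersection, $G$ is residually ordered.

Finally, let $P$ be a value. Every subgroup of the totally ordered group $G/P$ is a sublattice, so $G/P$ is generated as a group by the images of the left Engel elements. By Lemma~\ref{l: central}, the subgroup $P^*/P$ is thus central in $G/P$. Consequently, every $y\in G$ satisfies the conclusions of both lemmas, and hence (\ref{eq: small}). For $x\geq 1$ this gives
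\[ y^{-1}xy=x[x,y]\leq x\,|[x,y]|\leq x^2, \]
and $G$ is weakly abelian.
\end{proof}

In particular, an Engel $\ell$-group admits a bi-invariant total order which extends its lattice order: well-order the set of prime subgroups, and order the product of the groups $G/P$ lexicographically.

\section{Rhemtulla's question for lattice-ordered groups}\label{s: restrained}

Restrained $\ell$-groups need not be residually ordered. Consider the polycyclic group $\mathbb Z^2\rtimes\langle t\rangle$, where $t$ has infinite order and exchanges the two coordinates. Declare $vt^k\geq 1$ if $k>0$, or if $k=0$ and both coordinates of $v$ are non-negative. This is an $\ell$-group in which $x=(1,0)$ is strictly positive and $x\wedge t^{-1}xt$ is trivial, which cannot happen in a residually ordered group.

A weaker conclusion does hold. Recall that an $\ell$-group is \textit{normal-valued} if every value is normal in its cover, and that a group is \textit{locally indicable} if each of its non-trivial finitely generated subgroups surjects onto $\mathbb Z$. The locally indicable groups are exactly those which admit a Conrad right order; see~\cite{DNR}. So the following result answers Rhemtulla's question for the groups which carry a lattice order.

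\begin{theorem}\label{t: restrained}
A restrained $\ell$-group is normal-valued and locally indicable.
\end{theorem}

Let $G$ be a restrained $\ell$-group and let $P$ be a prime subgroup. For $u\notin P$, denote by $\Delta_u$ the convex hull in $G/P$ of the orbit $\{u^i\alpha: i\in\mathbb Z\}$. This set has no greatest and no least element, and $u$ fixes none of its points.

\begin{lemma}\label{l: block}
For every $g\in G$, the sets $g\Delta_u$ and $\Delta_u$ are equal or disjoint.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_u$. Replacing $u$ by its inverse if necessary, we assume that $u\alpha>\alpha$. Suppose that $g\Delta\neq\Delta$. Up to replacing $g$ by its inverse, there is a point $\beta\in\Delta$ outside $g\Delta$. Since $g\Delta$ is convex, it lies entirely above or entirely below $\beta$.

In the first case, fix an integer $n$. For every sufficiently negative $i$ we have
\[ u^n\,u^i\alpha\leq\beta\leq g\,u^i\alpha . \]
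By Proposition~\ref{p: propagation}, the inequality $u^{n+i}\alpha\leq gu^i\alpha$ holds for every $i$. As $n$ is arbitrary, each point $gu^i\alpha$ lies above $\Delta$, and so does their convex hull $g\Delta$.

In the second case we have $gu^i\alpha\leq\beta\leq u^nu^i\alpha$ for every sufficiently large $i$, and the same argument shows that $g\Delta$ lies below $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: restrained}]
Let $P$ be a value, and let $u\notin P$. By Lemma~\ref{l: block}, the set $\{g\in G: g\alpha\in\Delta_u\}$ is the stabilizer of $\Delta_u$, hence a subgroup. By (\ref{eq: pointwise}) it is a convex $\ell$-subgroup. It contains $P$ and $u$, and therefore $P^*$. Thus the orbit $P^*\alpha$ is contained in $\Delta_u$, and $u$ fixes no point of this orbit. If $p\in P$ and $h\in P^*$, the element $hph^{-1}$ fixes $h\alpha$, so it must belong to $P$. This shows that $P$ is normal in $P^*$.

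The passage to local indicability is classical. Let $H$ be a non-trivial subgroup generated by $g_1,\ldots,g_r$, and let $P$ be a value of $|g_1|\vee\cdots\vee|g_r|$. Then $H$ is contained in $P^*$ but not in $P$. The totally ordered group $P^*/P$ has no non-trivial proper convex subgroup, so it is Archimedean, and it embeds in $\mathbb R$ by H\"older's theorem~\cite{Darnel}. The image of $H$ is a non-trivial finitely generated subgroup of $\mathbb R$, which surjects onto $\mathbb Z$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BGKM} V.~V. Bludov, A.~M.~W. Glass, V.~M. Kopytov and N.~Ya. Medvedev. Unsolved problems in ordered and orderable groups. arXiv:0906.2621.

\bibitem{Darnel} M.~R. Darnel. \textit{Theory of lattice-ordered groups.} Marcel Dekker, New York, 1995.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas. \textit{Groups, orders, and dynamics.} arXiv:1408.5805.

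\bibitem{Golod} E.~S. Golod. Some problems of Burnside type. In \textit{Proceedings of the International Congress of Mathematicians (Moscow, 1966)}, Mir, Moscow, 1968.

\bibitem{Holland} W.~C. Holland. The lattice-ordered group of automorphisms of an ordered set. \textit{Michigan Math. J.} \textbf{10} (1963), 399--408.

\bibitem{Holland2} W.~C. Holland. The largest proper variety of lattice ordered groups. \textit{Proc. Amer. Math. Soc.} \textbf{57} (1976), 25--28.

\bibitem{KR1} Y.~K. Kim and A.~H. Rhemtulla. Orderable groups satisfying an Engel condition. In \textit{Ordered algebraic structures (Gainesville, 1991)}, Kluwer, Dordrecht, 1993.

\bibitem{KR2} Y.~K. Kim and A.~H. Rhemtulla. Weak maximality condition and polycyclic groups. \textit{Proc. Amer. Math. Soc.} \textbf{123} (1995), 711--714.

\bibitem{Kopytov} V.~M. Kopytov. Lattice-ordered locally nilpotent groups. \textit{Algebra i Logika} \textbf{14} (1975).

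\bibitem{Medvedev} N.~Ya. Medvedev. On $o$-approximability of bounded Engel $\ell$-groups. \textit{Algebra i Logika} \textbf{27} (1988).

\bibitem{Reilly} N.~R. Reilly. Nilpotent, weakly abelian and Hamiltonian lattice ordered groups. \textit{Czechoslovak Math. J.} \textbf{33} (1983), 348--353.

\bibitem{WM} D. Witte Morris. Amenable groups that act on the line. \textit{Algebr. Geom. Topol.} \textbf{6} (2006), 2509--2518.

\end{thebibliography}
\end{small}

\end{document}
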